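\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\D}{\Delta}
\newcommand{\sm}{\smallsetminus}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
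\newcommand{\rk}{\operatorname{rk}}

\title[Weyl's law and Morse inequalities on strata]
{Weyl's law, Morse inequalities and small eigenvalues on strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the minimum and maximum ideal boundary conditions of the de~Rham
complex on strata of compact stratifications, for iterated warped metrics with
arbitrary non-decreasing warping functions. The Laplacian satisfies Weyl's law,
with a remainder estimate that cannot be improved. Morse inequalities hold for
every continuous function with finite Morse numbers. These numbers count the
exponentially small eigenvalues of Witten's Laplacian, whose rates are given by
the barcode of the function. This extends the main theorems of \'Alvarez L\'opez
and Calaza and corrects a hypothesis in their Morse inequalities. On closed
manifolds, it proves a conjecture of Le~Peutrec, Nier and Viterbo.
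\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

On a Riemannian manifold $M$, the complex $(\Omega_0(M),d)$ of compactly
supported forms has a smallest and a largest extension to a Hilbert complex in
$L^2\Omega(M)$. These are the ideal boundary conditions (i.b.c.) $d_{\min}$ and
$d_{\max}$ of \cite{BL}. We fix either of them and call it $\bd$. It gives the
self-adjoint operators $\bD=\bd+\bd^*$ and $\D=\bD^2$, and Betti numbers
$\beta^r=\beta^r(M)$. The same choice of i.b.c.\ is used on every other manifold
that occurs.

Our manifolds are described by induction on the dimension. An \emph{adapted
space} of dimension $n$ is a compact metrizable space $X$ with a dense open
subset $M$ that is a Riemannian $n$-manifold, subject to the following
condition. If $n=0$, then $X=M$ is finite. If $n>0$, every $x\in X$ is the
\emph{center} of a \emph{chart}. This is a homeomorphism of a neighborhood of
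$x$ onto an open subset of
\[
  Y=(-1,1)^m\times\prod_{i=1}^ac(L_i)\;,\qquad
  c(L)=\bigl(L\times[0,1)\bigr)/\bigl(L\times\{0\}\bigr)\;,
\]
sending $x$ to $(0,*,\dots,*)$, where $*$ denotes the vertex. Each link $L_i$ is
a non-empty adapted space of dimension $\tilde n_i<n$, with manifold
$(N_i,\tilde g_i)$. The chart must identify $M$, by a quasi-isometric
diffeomorphism, with the part of its image that lies in
\[
  M_Y=(-1,1)^m\times\prod_{i=1}^a\bigl(N_i\times(0,1)\bigr)\;,\qquad
  g_Y=dx^2+\sum_{i=1}^a\bigl(d\rho_i^2+\varphi_i(\rho_i)^2\,\tilde g_i\bigr)\;.
\]
The \emph{warping functions} $\varphi_i:(0,1)\to(0,1]$ are smooth and
non-decreasing, and otherwise arbitrary.

The main example is a stratum $M$ of pure dimension in a compact Thom-Mather
stratification. Here $X$ is the closure of $M$, or its componentwise metric
completion. The adapted metrics of \cite{AC} have $\varphi_i=\rho_i$, and the
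general adapted metrics of \cite{ACF} have $\varphi_i=\rho_i^{u_i}$ with
$u_i>0$.

Call a Lipschitz function $\eta:M\to(0,1]$ a \emph{regularity scale} if every
$x\in M$ is the image of $0$ by an open embedding $\psi_x$ of the unit ball of
$\R^n$, so that the metrics $\eta(x)^{-2}\psi_x^*g$ are uniformly positive and
bounded in $C^j$ for each $j$. Every Riemannian manifold has one
(Section~\ref{ss:remainder}). Let $\omega_n$ be the volume of the unit ball.

\begin{thm}\label{t:Weyl}
On an adapted space of dimension $n\ge1$, $\D$ has a discrete spectrum. Let
$\fN^r(\Lambda)$ be the number of its eigenvalues $\le\Lambda^2$ in degree $r$.
For any regularity scale $\eta$, there is some $C$ such that, for $\Lambda\ge1$,
\[
  \left|\fN^r(\Lambda)-\binom nr\frac{\omega_n\vol M}{(2\pi)^n}\,\Lambda^n\right|
  \le C\Lambda^{n-1}\int_M\min\{\Lambda,\eta^{-1}\}\;.
\]
The right hand side is always $o(\Lambda^n)$.
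\end{thm}

In Section~\ref{ss:regular} we define \emph{regular} metrics. Roughly, they
have power warping functions, and their derivatives grow no faster than those of
the models. The iterated edge metrics of \cite{ALMP1} are examples.

\begin{cor}\label{c:sharp}
For a regular metric, the remainder in Theorem~\ref{t:Weyl} is
$O(\Lambda^{n-1}\log\Lambda)$. It is $O(\Lambda^{n-1})$ if no link of dimension
zero occurs at any step, as on pseudomanifolds. Neither $O$ can be replaced with
$o$.
\end{cor}

Discreteness for conic metrics goes back to Cheeger \cite{Ch1,Ch2}. \'Alvarez
L\'opez and Calaza proved that the eigenvalues satisfy
$\liminf_k\lambda_kk^{-\theta}>0$ for some $\theta>0$ \cite[Theorem~1.1]{AC}.
With Franco, they extended both properties to exponents $u_i\le1$ \cite{ACF}.
Theorem~\ref{t:Weyl} removes that restriction and gives the exact asymptotics,
with $\theta=2/n$. For iterated cone-edge metrics under a spectral Witt
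condition, a full resolvent trace expansion is known \cite{HLV}. See also
\cite{CPR} for Weyl's law for functions on singular manifolds.

Now let $f:X\to\R$ be continuous. Witten's complex \cite{Wi} is
$\bd_s=e^{-sf}\,\bd\,e^{sf}$ ($s>0$), and its Laplacian is denoted by $\D_s$.
For open $W\subset X$, let $H(W)$ be the cohomology of the forms on $M\cap W$
that belong to the domain of $\bd$ locally in $W$. There are also relative
groups $H(W,W')$ and groups with compact support $H_c(W)$
(Section~\ref{s:local}). The \emph{critical groups} of a level $c\in\R$ and of a
point $x\in X$ are
\[
  \MM_c^r=\varinjlim_{\epsilon\downarrow0}H^r(\{f<c+\epsilon\},\{f<c\})\;,\quad
  \MM_x^r=\varinjlim_{W\ni x}H^r(W,W\cap\{f<f(x)\})\;.
\]
Set $\nu^r=\sum_{c\in\R}\dim\MM_c^r\in\N\cup\{\infty\}$ and
$\nu_x^r=\dim\MM_x^r$.

\begin{thm}\label{t:Morse}
Let $f$ be any continuous function on an adapted space of dimension $n\ge1$.
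\begin{itemize}
\item[(i)] $\nu^r$ is the number of indices $k$ such that the $k$th eigenvalue
of $\D_s$ in degree $r$ is $O(e^{-\epsilon s})$ for some $\epsilon>0$, as
$s\to\infty$.
\item[(ii)] If all $\nu^r$ are finite, then
\[
  \sum_{r=0}^k(-1)^{k-r}\beta^r\le\sum_{r=0}^k(-1)^{k-r}\nu^r\qquad(0\le k\le n)\;,
\]
with equality for $k=n$.
\item[(iii)] If $\MM_x=0$ for all but finitely many $x$, then
$\nu^r=\sum_x\nu_x^r<\infty$.
\end{itemize}
\end{thm}

The local numbers can be computed. For a cone with link of dimension $\tilde n$
and warping function $\varphi$, say that a degree $r$ is \emph{allowed} if
\[
  \int_0^1\varphi^{\tilde n-2r}\,d\rho<\infty\quad\text{(for $d_{\max}$)}\;,\qquad
  \int_0^1\varphi^{2r-\tilde n}\,d\rho=\infty\quad\text{(for $d_{\min}$)}\;.
\]
For $\varphi=\rho^u$, these conditions are $r<\frac{\tilde n}2+\frac1{2u}$ and
$r\le\frac{\tilde n}2-\frac1{2u}$, respectively.

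\begin{thm}\label{t:local}
Take a chart with center $x$.
\begin{itemize}
\item[(i)] If $f$ is strictly increasing in one of the Euclidean coordinates,
then $\MM_x=0$.
\item[(ii)] Suppose that $(-1,1)^m=(-1,1)^{m_+}\times(-1,1)^{m_-}$,
$\{1,\dots,a\}=I_+\sqcup I_-$ and
\[
  f=f(x)+\tfrac12(\rho_+^2-\rho_-^2)\;,\qquad
  \rho_\pm^2=|x_\pm|^2+\sum_{i\in I_\pm}\rho_i^2\;.
\]
Then $\nu_x^r=\sum\prod_{i=1}^a\beta^{r_i}(N_i)$. The sum runs over the tuples
$(r_i)$ with $r=m_-+|I_-|+\sum_ir_i$ such that $r_i$ is allowed for $i\in I_+$
and is not allowed for $i\in I_-$.
\end{itemize}
\end{thm}

The numbers in (ii) are those of the Morse inequalities of
\cite[Theorem~1.2]{AC} when $\varphi_i=\rho_i$, and of \cite[Theorem~1.2]{ACF}
when $\varphi_i=\rho_i^{u_i}$ with $u_i\le1$. Those papers require the normal
form (ii) at the points where $|df|$ tends to zero. At the remaining points,
they only ask that $f$, $df$ and its Hessian be bounded. This is not enough:
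Example~\ref{ex:torus} contradicts both theorems as stated. Requiring (i) at the
remaining points repairs them. Theorem~\ref{t:Morse} itself needs no normal
form, no differentiability and no isolation of the critical points.

Finally, we determine the size of the small eigenvalues. The spaces
$H_c^r(\{f>t\})$, $t\in\R$, form a direct sum of interval modules
(Section~\ref{ss:bars}). The intervals are the \emph{bars} of degree $r$. Let
$\infty\ge\ell_1^r\ge\ell_2^r\ge\cdots$ be their lengths, followed by zeros if
there are finitely many. Let $\sigma_1^r(s)\le\sigma_2^r(s)\le\cdots$ be the
eigenvalues of $\D_s$ on the $\bd_s$-closed $r$-forms. The spectrum of $\D_s$ in
degree $r$ consists of the $\sigma_k^r(s)$ and the non-zero $\sigma_k^{r+1}(s)$.

\begin{thm}\label{t:bars}
For any continuous function on an adapted space, $1\le r\le n$ and $k\ge1$,
\[
  \lim_{s\to\infty}-\frac1{2s}\log\sigma_k^r(s)=\ell_k^r\;.
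\]
\end{thm}

The finite bars of degree $r$ are the finite bars of degree $r-1$ of the
sublevel sets. So, on closed manifolds, Theorem~\ref{t:bars} is the Main
Conjecture of Le~Peutrec, Nier and Viterbo \cite{LNV}. They stated it for
Lipschitz functions and proved it for functions with finitely many critical
values.

Morse inequalities expressed by critical groups or bars are familiar in topology
\cite{GM,KS,BMS}. The new points here are the range of metrics and the relation
with the spectrum. The groups $H(X)$ are compared with intersection cohomology
in \cite{Na,Bei}. For conic metrics, Witten's deformation was also studied by
Ludwig for radial Morse functions \cite{Lu}. Jayasinghe, Quan and Yu treated
flat Morse-Bott functions and all mezzoperversities \cite{JQY}; see
Remarks~\ref{r:Bott} and~\ref{r:ibc}. For their special functions, these papers
also prove a spectral gap and describe the complex of small eigenforms. We do
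not obtain those refinements, since our method only sees the exponential scale.

\section{An overall idea of the proofs}\label{s:idea}

\subsection{Weyl's law}
(Sections~\ref{s:counting}--\ref{s:Weyl}.) We bound the local density of states
by the volume, up to an error $O(\Lambda^{n-1})$. This bound passes to products,
cones and quasi-isometric charts, so it follows by induction. On a cone we use
the splitting into one-dimensional complexes of \cite{AC}. Instead of solving
the resulting equations, we use a contracting homotopy, as in \cite{Ch1,Zu}, and
the monotonicity of the weights. The bound controls the region $\eta<1/\Lambda$.
On its complement we rescale H\"ormander's local Weyl law, following the idea of
Seeley \cite{Se}.

\subsection{Small eigenvalues and Morse inequalities}
(Sections~\ref{s:local}--\ref{s:Morse}.) The same splitting computes the local
cohomology. We never use the expansion of $\D_s$ involving the Hessian of $f$.
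As in \cite{Do}, the eigenvalues are described by the norms of primitives.
The open mapping theorem gives bounded primitives with controlled support, and
the weight $e^{-sf}$ turns a loss of support into an exponential factor. The
analogy between bar lengths and singular values appears in \cite{UZ}.

\section{Preliminaries on ideal boundary conditions}\label{s:prelim}

Forms are complex valued, and $\DD(\cdot)$ denotes the domain of an operator.
The constants $C>0$ may change from line to line. Recall that $d_{\min}$ is the
closure of $d$, and $d_{\max}$ is the distributional derivative on its largest
domain. Their adjoints are $\delta_{\max}$ and $\delta_{\min}$, where $\delta$
is the coderivative.

A \emph{multiplier} is a bounded, locally Lipschitz real function with bounded
differential. The first two facts below follow from the definitions. The third
is \cite[Lemma~3.6]{BL}.
\begin{itemize}
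\item[(L1)] A multiplier $\chi$ preserves $\DD(\bd)$ and $\DD(\bd^*)$, the
Leibniz rule holds, and $|[\bD,\chi]u|=|d\chi|\,|u|$.
\item[(L2)] Let $O$ be an open subset of both $M$ and $M'$, on which the two
metrics are quasi-isometric. Let $\chi$ be a multiplier whose support lies in
$O$ and is closed in $M$ and in $M'$. Then $\chi\,\DD(\bd)\subset\DD(\bd')$ and
$\chi\,\DD(\bd')\subset\DD(\bd)$.
\item[(L3)] On a Riemannian product, $\bd$ is the closure of the tensor product
of the complexes of the factors. Thus $\D=\D_1\otimes1+1\otimes\D_2$.
\end{itemize}
A Hilbert complex is \emph{discrete} if its Laplacian has a discrete spectrum.
This property is preserved by bounded isomorphisms \cite[Lemma~2.17]{BL}.

On an adapted space, $\vol M<\infty$ by induction. Let $\CC$ be the algebra of
continuous real functions on $X$ that are smooth on $M$ with bounded
differential. Smooth functions of $(x,\rho_1,\dots,\rho_a)$ with small support
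give cut-off functions in $\CC$ around the center of any chart. So $\CC$
contains partitions of unity subordinated to any finite open covering of $X$.

\section{Localized counting functions}\label{s:counting}

Let $M$ be any Riemannian $n$-manifold and $U\subset M$ an open set. Write $U^h$
for the set of points at distance $<h$ from $U$. Let $\DD_U$ consist of the
forms in $\DD(\bD)$ that vanish outside $U$. Define $\kappa(U,\Lambda)$ as the
least codimension of a linear subspace of $\DD_U$ on which
$\|\bD u\|\ge\Lambda\|u\|$. Using the Hilbert-Schmidt norm, let
\[
  \tau(U,\Lambda)=\bigl\|1_U\,e^{-\D/(2\Lambda^2)}\bigr\|_2^2\;.
\]
This is a Borel measure in $U$, and it is non-decreasing in $\Lambda$. If
$E_\Lambda$ is the spectral projection of $\D$ on $[0,\Lambda^2]$, then
\begin{equation}\label{e:E}
  \|E_\Lambda1_U\|_2^2\le e\,\tau(U,\Lambda)\;.
\end{equation}

\begin{lem}\label{l:IMS}
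Let $\{\chi_j\}$ be finitely many multipliers with $\sum_j\chi_j^2=1$ and
$\sum_j|d\chi_j|^2\le K^2$. If $\chi_j$ vanishes outside an open set $O_j$, then
$\kappa(U,\Lambda)\le\sum_j\kappa(U\cap O_j,\Lambda+K)$.
\end{lem}

\begin{proof}
Since $\sum_j\chi_j\,d\chi_j=0$, we have the usual localization inequality
\[
  \sum_j\|\bD(\chi_ju)\|^2\le\|\bD u\|^2+K^2\|u\|^2\;.
\]
On a subspace of $\DD_U$ whose codimension is at most the stated sum, the left
hand side is $\ge(\Lambda+K)^2\|u\|^2$.
\end{proof}

\begin{lem}\label{l:compare}
In the situation of \textup{(L2)}, suppose that $0\le\chi\le1$, $\chi=1$ on $U$
and $|d\chi|\le K$. Then
\[
  \kappa_M(U,\Lambda)\le C\,\tau_{M'}(U,C(\Lambda+K))\;,
\]
where $C$ depends only on $n$ and the quasi-isometry constant.
\end{lem}

\begin{proof}
Let $E$ be the spectral projection of $\D'$ on $[0,\Lambda'^2]$, and set
$G=\bd'^*\D'^{-1}(1-E)$. Then $\|G\|\le1/\Lambda'$. Any $u\in\DD_U$ belongs to
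$\DD(\bd')$ by (L2), and so $u=Eu+\bd'Gu+G\,\bd u$. Multiply by $\chi$ and take
the scalar product with $u$ on $M$. Since $\chi Gu\in\DD(\bd)$, we get
\[
  \|u\|^2=\langle\chi Eu,u\rangle+\langle\chi Gu,\bd^*u\rangle
  -\langle d\chi\wedge Gu,u\rangle+\langle\chi G\,\bd u,u\rangle\;.
\]
Hence, for some $C_1$ depending only on $n$ and the quasi-isometry constant,
\[
  \|u\|\le C_1\|Eu\|'+\frac{C_1}{\Lambda'}\bigl(\|\bD u\|+K\|u\|\bigr)\;.
\]
Take $\Lambda'=4C_1(\Lambda+K)$. By~\eqref{e:E} on $M'$, we have
$C_1\|Eu\|'\le\frac12\|u\|$ on a subspace of codimension
$\le C\tau_{M'}(U,\Lambda')$. On that subspace, $\|u\|\le\|\bD u\|/\Lambda$.
\end{proof}

\begin{lem}\label{l:Schatten}
If $\kappa(U^{1/\Lambda},t\Lambda)\le At^n$ for all $t\ge1$, then
$\tau(U,\Lambda)\le C_nA$.
\end{lem}

\begin{proof}
Let $p=n+1$ and $R=(\Lambda^{-1}\bD+i)^{-1}$. For $0\le j<p$, set
\[
  \chi_j=\min\bigl\{1,(j+1-p\Lambda\dist(\cdot,U))_+\bigr\}\;.
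\]
Then $\chi_0=1$ on $U$, $\chi_{j+1}=1$ on $\supp\chi_j$, and all $\chi_j$ vanish
outside $U^{1/\Lambda}$. The operator $\chi_jR$ has norm $\le1$, takes values in
$\DD_{U^{1/\Lambda}}$, and satisfies $\|\bD\chi_jR\|\le(p+1)\Lambda$. By the
hypothesis, for $t\ge1$, it has at most $At^n$ singular values larger than
$(p+1)/t$. Since $2p>n$, its Schatten norm satisfies
$\|\chi_jR\|_{2p}^{2p}\le CA$.

Let $c_j=\Lambda^{-1}[\bD,\chi_j]$. Then $\|c_j\|\le p$, $c_j=c_j\chi_{j+1}$ and
$\chi_jR=R\chi_j+Rc_jR$. Therefore
\[
  \chi_jR^{k+1}=\chi_{j+1}R\,\bigl(\chi_j\,\chi_{j+1}R^k+c_j\,\chi_{j+1}R^kR\bigr)\;.
\]
H\"older's inequality gives
\[
  \|\chi_jR^{k+1}\|_{2p/(k+1)}
  \le C\,\|\chi_{j+1}R\|_{2p}\,\|\chi_{j+1}R^k\|_{2p/k}\;.
\]
By iteration, $\|\chi_0R^p\|_2^2\le CA$. Finally, $R^{-p}e^{-\D/(2\Lambda^2)}$
is bounded by a constant depending only on $p$.
\end{proof}

\section{Splitting of the de Rham complex on a warped cone}\label{s:cone}

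Let $(N,\tilde g)$ be a Riemannian $\tilde n$-manifold whose complex $\tilde\bd$
is discrete. Let $\varphi$ be a warping function, $I\subset(0,1)$ an open
interval, and $\bar\varphi=\sup_I\varphi$. Equip $N\times I$ with
$d\rho^2+\varphi^2\tilde g$. The weights $w_r=\varphi^{\tilde n/2-r}$ are
monotone, and $w_{r-1}=\varphi w_r$. Write $L^2_r=L^2(I,w_r^2\,d\rho)$.

Let $\xi$ be an $r$-form of norm one on $N$, and let $a=a(\rho)$. Then $a\xi$
and $a\,d\rho\wedge\xi$ both have norm $\|a\|_{L^2_r}$, and
\begin{alignat*}{2}
  d(a\xi)&=a\,\tilde d\xi+a'\,d\rho\wedge\xi\;,&\quad
  d(a\,d\rho\wedge\xi)&=-a\,d\rho\wedge\tilde d\xi\;,\\
  \delta(a\xi)&=\varphi^{-2}a\,\tilde\delta\xi\;,&\quad
  \delta(a\,d\rho\wedge\xi)&=-w_r^{-2}(w_r^2a)'\,\xi
  -\varphi^{-2}a\,d\rho\wedge\tilde\delta\xi\;.
\end{alignat*}

Choose an orthonormal basis of $L^2\Omega(N)$ consisting of homogeneous harmonic
forms $\gamma$, and of pairs of homogeneous forms $\alpha,\beta$ with
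$\tilde\bd\beta=\mu\alpha$ and $\tilde\bd^*\alpha=\mu\beta$, where $\mu>0$. Let
$r$ be the degree of $\gamma$ or $\alpha$. Then $L^2\Omega(N\times I)$ is the
orthogonal sum of the spaces of the following complexes:
\begin{align*}
  \EE_\gamma:&\quad L^2_r\to L^2_r\;,&&a\mapsto a'\;;\\
  \FF_{\alpha,\beta}:&\quad L^2_{r-1}\to L^2_r\oplus L^2_{r-1}\to L^2_r\;,
  &&a\mapsto(\mu a,a')\;,\quad(b,c)\mapsto b'-\mu c\;.
\end{align*}
The coefficients refer to $\gamma$ and $d\rho\wedge\gamma$ in the first case. In
the second, they refer to $\beta$, $(\alpha,d\rho\wedge\beta)$ and
$d\rho\wedge\alpha$. Give each summand its minimum or maximum i.b.c., according
to the choice of $\bd$.

\begin{lem}\label{l:split}
$\bd$ is the Hilbert direct sum of these complexes.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the algebraic sum of their spaces of compactly supported
smooth sections. Given $\omega\in\Omega_0(N\times I)$, apply at each $\rho$ the
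spectral projection of $\tilde\D$ on $[0,\lambda]$. The resulting forms lie in
$\mathcal G$. As $\lambda\to\infty$, they converge to $\omega$ in the graph
norms of $d$ and $\delta$.

If $\bd=d_{\min}$, the basis forms belong to $\DD(\tilde d_{\min})$, and so
$\mathcal G\subset\DD(d_{\min})$. Thus $d_{\min}$ is the closure of
$d|_{\mathcal G}$, as claimed. If $\bd=d_{\max}$, the basis forms belong to
$\DD(\tilde\delta_{\min})$. Then $\delta_{\min}$ is the closure of
$\delta|_{\mathcal G}$, and we take adjoints.
\end{proof}

\begin{lem}\label{l:G}
On $\FF_{\alpha,\beta}$, define $G$ of degree $-1$ by $G(b,c)=b/\mu$ in the
middle degree, and $Ga=(0,-a/\mu)$ in the top degree. Then
$\|G\|\le\bar\varphi/\mu$, $G$ preserves the domain, and $\bd G+G\bd=1$.
\end{lem}

\begin{proof}
The bound follows from $w_{r-1}\le\bar\varphi w_r$. A direct computation gives
$dG+Gd=1$ on distributions, which settles the maximum case. For the minimum
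case, note also that $G$ preserves compactly supported smooth sections.
\end{proof}

\begin{lem}\label{l:1D}
Let $w>0$ be monotone on $I$. The space of functions $a$ with $wa,wa'\in L^2(I)$
has a subspace of codimension $\le1+|I|\Lambda$ on which
$\|wa'\|\ge\Lambda\|wa\|$.
\end{lem}

\begin{proof}
Divide $I$ into $\lceil|I|\Lambda\rceil$ intervals $J$ of length $\le1/\Lambda$.
Require that $a$ vanish at the end of each $J$ where $w$ is largest. This makes
sense because $a'$ is integrable near that end. On $J$, we get
$w|a|\le\int_Jw|a'|\le|J|^{1/2}\|wa'\|_{L^2(J)}$. Square and integrate.
\end{proof}

\begin{prop}\label{p:strip}
Suppose that $\tilde\D$ has at most $C_0(1+\Lambda)^{\tilde n}$ eigenvalues
$\le\Lambda^2$, for all $\Lambda>0$. Then, with $C$ depending only on $C_0$ and
$\tilde n$,
\[
  \tau(N\times I,\Lambda)\le C(1+|I|\Lambda)(1+\bar\varphi\Lambda)^{\tilde n}\;.
\]
\end{prop}

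\begin{proof}
In the lowest degree of any summand, $\|\bD a\|\ge\|wa'\|$ and the norm is
$\|wa\|$, where $w$ is the corresponding weight. In the top degree,
$\|\bD a\|\ge\|w^{-1}(w^2a)'\|$ and the norm is $\|w^{-1}(w^2a)\|$. By
Lemma~\ref{l:1D}, the spectral subspace of $[0,\Lambda^2)$ has dimension
$\le1+|I|\Lambda$ in each of these degrees.

On $\FF_{\alpha,\beta}$, Lemma~\ref{l:G} gives
\[
  \|u\|^2=\langle Gu,\bd^*u\rangle+\langle G\bd u,u\rangle
  \le\frac{2\bar\varphi}{\mu}\,\|\bD u\|\,\|u\|\;.
\]
So $\bD$ is invertible there, and the spectrum in the middle degree is the union
of the other two. Moreover, $\FF_{\alpha,\beta}$ has no spectrum below
$\Lambda^2$ if $\mu>2\bar\varphi\Lambda$. In total, $\D$ has at most
$4C_0(1+|I|\Lambda)(1+2\bar\varphi\Lambda)^{\tilde n}$ eigenvalues below
$\Lambda^2$. Integrating this bound gives the estimate of the heat trace.
\end{proof}

\begin{lem}\label{l:allowed}
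Let $I=(0,1)$, and let $\theta$ be a smooth function equal to $1$ near $0$ and
to $0$ near $1$. Then $\theta\gamma\in\DD(\bd)$ if and only if $r=\deg\gamma$ is
allowed.
\end{lem}

\begin{proof}
For $d_{\max}$, the condition is just $\theta\in L^2_r$. Consider $d_{\min}$. If
$\int w_r^{-2}<\infty$, then $a\mapsto a(0)$ is continuous for the graph norm,
and so $\theta$ is not in the domain. Otherwise $2r<\tilde n$ and $w_r$ is
bounded. The functions
$\theta_\epsilon(\rho)=(1-\epsilon\int_\rho^1w_r^{-2})_+$ then vanish near $0$,
increase to $1$ as $\epsilon\downarrow0$, and satisfy
$\|w_r\theta_\epsilon'\|^2\le\epsilon$. So $\theta_\epsilon\theta\to\theta$ in
the graph norm.
\end{proof}

\section{Proof of Theorem~\ref{t:Weyl}}\label{s:Weyl}

\subsection{The local density of states}

Say that a Riemannian $n$-manifold $M$ of finite volume has \emph{property}~(W)
if there is some $C$ such that, for all open $U\subset M$ and $\Lambda\ge1$,
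\begin{equation}\tag{W}
  \tau(U,\Lambda)\le C\bigl(\Lambda^n\vol U^{C/\Lambda}+\Lambda^{n-1}\bigr)\;.
\end{equation}
By Lemma~\ref{l:Schatten}, it is enough to prove such a bound for
$\kappa(U,\Lambda)$. Taking $U=M$, property~(W) implies that the spectrum is
discrete, with $O(\Lambda^n)$ eigenvalues $\le\Lambda^2$.

\begin{prop}\label{p:W}
The manifold of every adapted space has property~\textup{(W)}.
\end{prop}

\begin{proof}
We use induction on $n$. The case $n=0$ is trivial. Bounded intervals have (W)
because their Dirichlet and Neumann heat kernels at time $\Lambda^{-2}$ are
$O(\Lambda)$.

\emph{Step 1: products.} Let $M_1$ and $M_2$ have (W), with dimensions $n_1$ and
$n_2$. By (L3), $\tau(\cdot,\Lambda)$ is the product measure
$\tau_1\times\tau_2$. Let $U'$ be the $C/\Lambda$-neighborhood of $U$ taken in
the first variable only. Applying (W) to the slices of $U$, we get
\[
  \tau(U,\Lambda)\le C\Lambda^{n_1}({\vol_1}\times\tau_2)(U')
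  +C\Lambda^{n_1-1}\tau_2(M_2)\;.
\]
Now apply (W) to the slices of $U'$ in the second variable, and use
$\tau_2(M_2)\le C\Lambda^{n_2}$. This proves (W) for $M_1\times M_2$.

\emph{Step 2: cones.} We show that $N\times(0,1)$ has (W) if $N$ has it. We can
assume $\tilde n\ge1$, since otherwise we have a finite union of intervals. Let
$h=1/\lceil\Lambda\rceil$. For $0\le j\le1/h$, let $I_j\subset I_j^*$ be the
intersections of $(0,1)$ with the open intervals of center $jh$ and radii $h$
and $2h$. Apply Lemma~\ref{l:IMS} with $\chi_j=\cos\frac\pi2(\rho/h-j)$ on
$I_j$. This gives
\[
  \kappa(U,\Lambda)\le\sum_j\kappa_j\;,\qquad
  \kappa_j=\kappa\bigl(U\cap(N\times I_j),C\Lambda\bigr)\;.
\]
Set $\varphi_j=\sup_{I_j^*}\varphi$. Lemma~\ref{l:compare}, with
$M'=N\times I_j^*$ and $K\le C\Lambda$, and Proposition~\ref{p:strip} give
\begin{equation}\label{e:bad}
  \kappa_j\le C(1+\varphi_j\Lambda)^{\tilde n}\;.
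\end{equation}
So the indices with $\varphi_j\Lambda\le1$ contribute $O(\Lambda)$.

Call $j$ \emph{bad} if $\inf_{I_j^*}\varphi<\varphi_j/2$. If $j<j'$ are bad and
congruent modulo $4$, then $\varphi_j<\varphi_{j'}/2$ by monotonicity. Hence the
sum of the $\varphi_j$ over the bad indices is $\le8$. By~\eqref{e:bad}, the bad
indices contribute $O(\Lambda+\Lambda^{\tilde n})=O(\Lambda^{\tilde n})$.

For any other $j$, use Lemma~\ref{l:compare} with the Riemannian product
$M'=(N,\varphi_j^2\tilde g)\times I_j^*$. The quasi-isometry constant is at most
$2$. Let $U_j\subset N$ be the projection of $U\cap(N\times I_j)$, and let
$U_j'$ be its $C/(\varphi_j\Lambda)$-neighborhood in $N$. By (L3) and (W) for
$N$,
\[
  \kappa_j\le C\,\tau_N(U_j,C\varphi_j\Lambda)
  \le C\bigl((\varphi_j\Lambda)^{\tilde n}\vol U_j'+\Lambda^{\tilde n-1}\bigr)\;.
\]
The set $U_j'\times I_j$ is contained in $U^{C'/\Lambda}$ for some uniform $C'$,
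and its volume is at least $h(\varphi_j/2)^{\tilde n}\vol U_j'$. There are
$O(\Lambda)$ indices, and each point lies in at most two sets $N\times I_j$.
Adding up,
\[
  \kappa(U,\Lambda)\le
  C\bigl(\Lambda^{\tilde n+1}\vol U^{C'/\Lambda}+\Lambda^{\tilde n}\bigr)\;.
\]

\emph{Step 3: globalization.} By the induction hypothesis and Steps~1 and~2,
every model $M_Y$ has (W). Take finitely many charts, with domains $O_j$ and
models $M_j$. Choose $\chi_j,\tilde\chi_j\in\CC$, compactly supported in $O_j$,
with $\sum_j\chi_j^2=1$, $0\le\tilde\chi_j\le1$, and $\tilde\chi_j=1$ on
$\supp\chi_j$. With $U_j=U\cap\{\chi_j\ne0\}$, Lemmas~\ref{l:IMS}
and~\ref{l:compare} give
\[
  \kappa(U,\Lambda)\le C\sum_j\tau_{M_j}(U_j,C\Lambda)\;.
\]
For large $\Lambda$, any path in $M_j$ of length $<C/\Lambda$ starting in $U_j$
stays in $\{\tilde\chi_j>1/2\}\subset O_j$. So the neighborhood of $U_j$ that
occurs in (W) for $M_j$ is contained in $U^{C'/\Lambda}$. This gives the
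required bound for large $\Lambda$. Bounded values of $\Lambda$ are absorbed in
the term $C\Lambda^{n-1}$.
\end{proof}

\subsection{The remainder estimate}\label{ss:remainder}

To construct a regularity scale, exhaust $M$ by compact sets $K_i$. Take
$\epsilon_i>0$ so small that, at the points of $K_i$ and at all scales
$\le\epsilon_i$, the rescaled metric in normal coordinates is $\frac12$-close in
$C^i$ to the Euclidean one. Then any Lipschitz function $\eta:M\to(0,1]$ with
$\eta\le\epsilon_i$ on $K_i\sm K_{i-1}$ is a regularity scale.

Let $e^r(x,\Lambda)$ be the trace at $(x,x)$ of the kernel of $E_\Lambda$ on
$r$-forms, and let $c_r=\binom nr\omega_n(2\pi)^{-n}$. We use the local Weyl law
on closed manifolds:
\begin{equation}\label{e:Hor}
  |e^r(x,\Lambda)-c_r\Lambda^n|\le C\Lambda^{n-1}\qquad(\Lambda\ge1)\;.
\end{equation}
Here $C$ is uniform for any uniformly positive, $C^\infty$-bounded family of
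metrics. See \cite{Ho1} and \cite[Sections~17.4 and~17.5]{Ho2}. The Hadamard
parametrix used there applies to systems with scalar principal symbol, and its
estimates involve finitely many derivatives of the coefficients.

\begin{lem}\label{l:pointwise}
If $\Lambda\eta(x)\ge1$, then
$|e^r(x,\Lambda)-c_r\Lambda^n|\le C\Lambda^{n-1}/\eta(x)$.
\end{lem}

\begin{proof}
Replacing $g$ with $\eta(x)^{-2}g$, we can assume $\eta(x)=1$. Extend
$\psi_x^*g$ from the ball of radius $1/2$ to a torus $T$, within a uniformly
positive, $C^\infty$-bounded family. Let $\mathsf m$ be the even measure on $\R$
with $\mathsf m[-\Lambda,\Lambda]=e^r(x,\Lambda)$, and define $\mathsf m_T$
likewise.

By finite propagation speed, there is a uniform $t_0>0$ such that, for
$|t|<t_0$, the operators $\cos t\sqrt\D$ of $M$ and $T$ agree on smooth forms
supported near $x$. Take an even Schwartz function $\phi\ge0$, positive on
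$[-1,1]$, with $\int\phi=1$ and $\supp\hat\phi\subset(-t_0,t_0)$. Then
$\phi*\mathsf m=\phi*\mathsf m_T$.

By~\eqref{e:Hor} for $T$, this function is $O((1+|t|)^{n-1})$. So both measures
give mass $O((1+|t|)^{n-1})$ to $[t,t+1]$. It follows that
$\mathsf m[-\Lambda,\Lambda]$ and $\mathsf m_T[-\Lambda,\Lambda]$ both differ
from $\int_{-\Lambda}^\Lambda\phi*\mathsf m$ by $O(\Lambda^{n-1})$. Now
use~\eqref{e:Hor} for $T$ again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Weyl}]
Discreteness follows from Proposition~\ref{p:W}. Write
\[
  J(\Lambda)=\int_M\min\{\Lambda,\eta^{-1}\}\ge\vol M\;,\qquad
  U=\{\eta<1/\Lambda\}\;.
\]
Since $\eta$ is Lipschitz, $U^{C/\Lambda}\subset\{\eta<C'/\Lambda\}$, and so
$\Lambda\vol U^{C/\Lambda}\le CJ(\Lambda)$. By~\eqref{e:E} and (W),
\[
  \int_U\bigl(e^r(x,\Lambda)+c_r\Lambda^n\bigr)\le C\Lambda^{n-1}J(\Lambda)\;.
\]
On $M\sm U$, integrate Lemma~\ref{l:pointwise}. This proves the estimate,
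because $\fN^r(\Lambda)=\int_Me^r(x,\Lambda)$. Finally,
$J(\Lambda)/\Lambda\to0$ by dominated convergence.
\end{proof}

\subsection{Regular metrics}\label{ss:regular}

Let $\varphi=\rho^u$ with $u>0$. Let $\tilde\eta$ be a regularity scale of $N$,
with coordinate maps $\tilde\psi_y$. Near $\rho=0$, the cone has the regularity
scale $\eta=\frac12\min\{\rho,\rho^u\tilde\eta\}$. The coordinate map at
$(y,\rho)$ is
\[
  (z,t)\mapsto\bigl(\tilde\psi_y(\eta z/(\rho^u\tilde\eta(y))),\,\rho+\eta t\bigr)\;.
\]
If $\tilde n=0$, take $\eta=\rho/2$. On a product, take the minimum of the
scales and the rescaled product coordinates.

By induction on the dimension, call $g$ \emph{regular} if $X$ is covered by
charts with power warping functions and regular metrics $\tilde g_i$, in which
the scale and coordinate maps just described also serve for $g$. A global
regularity scale is obtained by taking the minimum of finitely many local ones,
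each extended with a cut-off function.

\begin{proof}[Proof of Corollary~\ref{c:sharp}]
For a cone with $\tilde n\ge1$,
\[
  J(\Lambda)\le C\int_0^1\rho^{u\tilde n-1}\,d\rho
  +CJ_N(\Lambda)\int_0^1\rho^{u(\tilde n-1)}\,d\rho\le C(1+J_N(\Lambda))\;.
\]
For $\tilde n=0$, we have $J(\Lambda)=O(\log\Lambda)$. For products and finite
coverings, $J$ is bounded by a constant times the sum of the corresponding
integrals. The two estimates follow by induction. The bound $O(\Lambda^{n-1})$
is attained by round spheres, and $O(\Lambda^{n-1}\log\Lambda)$ is attained in
Example~\ref{ex:log}.
\end{proof}

\section{Local cohomology}\label{s:local}

For open $W\subset X$, let $\LL(W)$ consist of the forms $\omega$ on $M\cap W$
such that $\chi\omega\in\DD(\bd)$ for all $\chi\in\CC$ with compact support in
$W$. This defines a complex of fine sheaves on $X$, with $\LL(X)=\DD(\bd)$. The
groups $H(W)$, $H(W,W')$ and $H_c(W)$ are its hypercohomology groups. They are
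computed by sections, by the mapping cone of the restriction, and by compactly
supported sections, respectively. We define $\LL$ on a model $Y$ in the same
way, and charts preserve $\LL$ by (L2).

Consider the proper map
\[
  \pi=(x,\rho_1,\dots,\rho_a):Y\to Q=(-1,1)^m\times[0,1)^a\;.
\]
Let $\gamma=(\gamma_1,\dots,\gamma_a)$ run over the tuples of harmonic basis
forms of the links, and let $|\gamma|=\sum_i\deg\gamma_i$. Define the open set
$Q_\gamma\subset Q$ by requiring $\rho_i>0$ whenever $\deg\gamma_i$ is not
allowed. Let $\C_{Q_\gamma}$ be its constant sheaf, extended by zero. A
\emph{box} is a relatively compact open subset of $Q$ that is a product of
intervals.

\begin{prop}\label{p:orthant}
Multiplication by the forms $\gamma_1\wedge\dots\wedge\gamma_a$ defines a
quasi-isomorphism $\bigoplus_\gamma\C_{Q_\gamma}[-|\gamma|]\to\pi_*\LL$.
\end{prop}

\begin{proof}
The map is well defined by Lemma~\ref{l:allowed}. By Lemma~\ref{l:split}, the
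complex of each cone is the sum of finitely many $\EE_{\gamma_i}$ and of the
Hilbert sum $\FF$ of all $\FF_{\alpha,\beta}$. Use (L3) to expand the complex of
$M_Y$ as a finite sum of tensor products. The projections commute with functions
on $Q$, and so $\pi_*\LL$ splits accordingly.

The operator $G$ of Lemma~\ref{l:G} is bounded on $\FF$, because the numbers
$\mu$ are bounded away from zero. Take its graded tensor product with the
identity of the other factors. This operator commutes with functions on $Q$. It
satisfies $\bd G+G\bd=1$ on the algebraic tensor product of the domains, and
hence on its closure. So every summand with a factor $\FF$ is exact.

Each remaining summand corresponds to some $\gamma$, and is a tensor product of
complexes $a\mapsto a'$ on intervals. Its stalk at $q\in Q$ is the direct limit,
over the boxes $R\ni q$, of the tensor products of the corresponding Hilbert
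complexes on the sides of $R$. On a side, we keep the given condition at
$\rho_i=0$ and impose none at the other endpoints.

These one-dimensional complexes are discrete by Lemma~\ref{l:1D}. Their $H^1$
vanishes. Indeed, if $b$ is orthogonal to the range, then $w^2b$ is constant,
and testing at a free endpoint shows that the constant is zero. Their $H^0$
consists of the constants, unless the side contains $\rho_i=0$ and
$\deg\gamma_i$ is not allowed; in that case $H^0=0$ by Lemma~\ref{l:allowed}. By
the K\"unneth formula for discrete complexes, the stalk cohomology is spanned by
$\gamma_1\wedge\dots\wedge\gamma_a$ if $q\in Q_\gamma$, and is zero otherwise.
\end{proof}

\begin{cor}\label{c:tame}
If $W'\Subset W$ are open in $X$, then $H_c(W')\to H_c(W)$ has finite rank.
\end{cor}

\begin{proof}
This is Wilder's argument \cite[Section~II.17]{Br}. By
Proposition~\ref{p:orthant}, every point has arbitrarily small neighborhoods
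$\pi^{-1}(R)$ with $\dim H_c<\infty$. We use descending induction on the degree
$r$, starting above $n$.

Call a compact set $K\subset W$ \emph{good} if it has an open neighborhood whose
$H_c^r$ has finite-dimensional image in $H_c^r(W)$. Points are good. Let $K_1$
and $K_2$ be good, with neighborhoods $W_1$ and $W_2$, and take open sets with
$K_i\subset W_i'\Subset W_i$. By the induction hypothesis, the composite
\[
  H_c^r(W_1'\cup W_2')\to H_c^{r+1}(W_1'\cap W_2')\to H_c^{r+1}(W_1\cap W_2)
\]
has finite rank. By the Mayer-Vietoris sequence, the image of its kernel in
$H_c^r(W)$ comes from $H_c^r(W_1)\oplus H_c^r(W_2)$. So $K_1\cup K_2$ is good.
Hence $\overline{W'}$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
(i) Write $Y=(-1,1)\times Y'$ and $x=(0,y_0)$, with $f$ strictly increasing in
the first coordinate $t$. For small $\epsilon>0$, take a small neighborhood $W'$
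of $y_0$ on which $f(-\epsilon/2,\cdot)<f(x)$. Let
\[
  W=(-\epsilon,\epsilon)\times W'\;,\qquad W^-=W\cap\{f<f(x)\}\;.
\]
Both sets are unions of products $(-\epsilon,b)\times W''$ with $b>-\epsilon/2$,
and both project onto $W'$. Choose $\theta\in C_0^\infty(-\epsilon,-\epsilon/2)$
with $\int\theta=1$, and define
\[
  K\omega=\int\theta(t_0)\int_{t_0}^t\iota_{\partial_t}\omega\,dt'\,dt_0\;,\qquad
  P\omega=\int\theta(t_0)\,\omega|_{\{t_0\}\times Y'}\,dt_0\;.
\]
These operators are bounded on compact $t$-intervals and commute with functions
on $Y'$. On algebraic tensor products, $dK+Kd=1-P$. By (L3), they act on
$\LL(W)$ and $\LL(W^-)$ and satisfy the same identity there. So the pull-backs
from $H(W')$ to $H(W)$ and $H(W^-)$ are isomorphisms, and $H(W,W^-)=0$.

(ii) Here $f$ is a function on $Q$. Let $R=R_+\times R_-$ be a small box around
the origin, and identify $R_-$ with $\{0\}\times R_-$. By
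Proposition~\ref{p:orthant}, we must compute
$H(R,R\cap\{f<f(x)\};\C_{Q_\gamma})$ for each $\gamma$. Scaling the $+$
variables to zero retracts $R$ onto $R_-$, and $R\cap\{f<f(x)\}$ onto
$R_-\sm\{0\}$. This deformation maps $Q\sm Q_\gamma$ into itself. Since
$Q_\gamma$ is invariant by contracting dilations, the group is
\[
  H(R_-,R_-\sm\{0\};\C_{Q_\gamma})\cong H_c(R_-\cap Q_\gamma;\C)\;.
\]
If $\deg\gamma_i$ is not allowed for some $i\in I_+$, then $R_-\cap Q_\gamma$ is
empty. If $\deg\gamma_i$ is allowed for some $i\in I_-$, then this set has a
half-open interval as a factor. In both cases the group vanishes. Otherwise the
set is an open cell of dimension $m_-+|I_-|$, and $\gamma$ contributes $1$ in
degree $|\gamma|+m_-+|I_-|$.
\end{proof}

\section{Proof of Theorem~\ref{t:bars}}\label{s:bars}

\subsection{The barcode}\label{ss:bars}

Let $\UU_t^r=H_c^r(\{f>t\})$. For $t<t'$, the map $\UU^r_{t'}\to\UU^r_t$ has
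finite rank by Corollary~\ref{c:tame}. Moreover
$\UU_t^r=\varinjlim_{t'\downarrow t}\UU^r_{t'}$.

We use the following theorem \cite[Section~3.2]{CCS}. A persistence module is a
direct sum of interval modules if its maps between distinct indices have finite
rank, and every element comes from another index. In our case the direct limit
property shows that the bars have the form $[a,b)$ or $(-\infty,b)$, with $b$
finite. We write $a=-\infty$ in the second case.

There are countably many bars, and only finitely many are longer than a given
positive number. Since $\UU_t^r=H^r(X)$ for $t<\min f$, exactly $\beta^r$ bars
of degree $r$ are infinite.

\subsection{A min-max principle}

Multiplication by $e^{sf}$ identifies $\bd_s$ with the complex $\bd$ equipped
with the norm $\|u\|_s=\|e^{-sf}u\|$. In particular, $\bd_s$ is discrete. Fix
$r$, and let $A$ be the space of closed $r$-forms in $\DD(\bd)$. For $z\in A$,
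set
\[
  P_s(z)=\inf\{\,\|v\|_s\mid\bd v=z\,\}\in[0,\infty]\;.
\]
If $z$ has coefficients $z_k$ in an orthonormal eigenbasis, then
$P_s(z)^2=\sum_k|z_k|^2/\sigma_k^r(s)$. The sum runs over the $z_k\ne0$, with
$1/0=\infty$. This gives the following, for $\theta>0$.
\begin{itemize}
\item[(M1)] If $\|z\|_s\le\theta P_s(z)$ on a subspace of $A$ of dimension
$\ge k$, then $\sigma_k^r(s)\le\theta^2$.
\item[(M2)] If $\theta P_s(z)\le\|z\|_s$ on a subspace of $A$ of codimension
$<k$, then $\sigma_k^r(s)\ge\theta^2$.
\end{itemize}

\subsection{Primitives with controlled support}

Fix $\epsilon>0$ and a grid $t_j=t_0+j\epsilon$ ($j\in\Z$) containing no
endpoint of any bar. In the rest of this section, constants may depend on the
grid but not on $s$. Let $F_j\subset\DD(\bd)$ be the subcomplex of forms that
vanish on $\{f<t_j\}$. It is the whole domain for $j\ll0$, and zero for $j\gg0$.
Write
\[
  A_j=A\cap F_j\;,\qquad B_j=A\cap\bd F_j\subset A_j\;,\qquad
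  |u|_j=\|u\|_{L^2(\{f<t_j\})}\;.
\]
The spaces $A_j$ are closed in $L^2$. Moreover
\begin{equation}\label{e:weights}
  |u|_j\le e^{st_j}\|u\|_s\;,\qquad
  \|u\|_s\le e^{-st_j}\|u\|\quad\text{if $u\in F_j$}\;.
\end{equation}
Choose $\chi_j\in\CC$ with $0\le\chi_j\le1$, equal to $1$ on $\{f\le t_j\}$ and
supported in $\{f<t_{j+1}\}$.

\begin{lem}\label{l:primitives}
The following hold in every degree.
\begin{itemize}
\item[(i)] For $j<i$, the codimension $\rk(i,j)$ of $A_i\cap B_j$ in $A_i$ is
the number of bars with $a<t_j$ and $b>t_i$.
\item[(ii)] For $j<i$, the space $A_i\cap B_j$ is closed. Each $z\in A_i\cap B_j$
equals $\bd v$ for some $v\in F_j$ with $\|v\|\le C\|z\|$.
\item[(iii)] $\dist(z,A_j)\le C|z|_{j+2}$ for all $z\in A$.
\end{itemize}
\end{lem}

\begin{proof}
The number $\rk(i,j)$ is the rank of $H^r(F_i)\to H^r(F_j)$. The complex $F_j$
contains the forms with compact support in $\{f>t_j\}$. For any $\epsilon'>0$,
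its elements have compact support in $\{f>t_j-\epsilon'\}$. So $\rk(i,j)$ lies
between the ranks of
\[
  \UU^r_{t_i}\to\UU^r_{t_j-\epsilon'}\qquad\text{and}\qquad
  \UU^r_{t_i-\epsilon'}\to\UU^r_{t_j}\;.
\]
For small $\epsilon'$, both ranks equal the number in (i).

The space $A_i\cap B_j$ is the image by $\bd$ of the $(r-1)$-forms $v\in F_j$
with $\bd v\in A_i$. These form a Hilbert space with the graph norm. The image
has finite codimension in $A_i$, so it is closed. The open mapping theorem now
gives (ii).

To prove (iii), let $\chi=\chi_{j+1}$ and
$y=d\chi\wedge z=-\bd((1-\chi)z)$. Then $y\in\bd F_{j+1}$ and
$\|y\|\le C|z|_{j+2}$. By (ii) in degree $r+1$, we have $y=\bd v$ with
$v\in F_j$ and $\|v\|\le C|z|_{j+2}$. Thus $(1-\chi)z+v$ belongs to $A_j$, and
its distance to $z$ is at most $\|\chi z\|+\|v\|$.
\end{proof}

\subsection{Long and short bars}

Fix an integer $p\ge2$. Let $Z_i$ be the orthogonal complement of
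$A_{i+1}\cap B_{i-p}$ in $A_i\cap B_{i-p}$. Let $V_i$ be a complement of
$A_{i+1}+(A_i\cap B_{i-p})$ in $A_i$. Then $A_i=A_{i+1}\oplus Z_i\oplus V_i$.
Hence
\begin{equation}\label{e:decomp}
  A=Z\oplus V\;,\qquad Z=\bigoplus_iZ_i\;,\qquad V=\bigoplus_iV_i\;.
\end{equation}
All summands are closed and only finitely many are non-zero. So the
corresponding projections are bounded.

By Lemma~\ref{l:primitives}-(i), $\dim V_i=\rk(i,i-p)-\rk(i+1,i-p)$ is the
number of bars with $a<t_{i-p}$ and $t_i<b<t_{i+1}$. Therefore
\begin{equation}\label{e:count}
  \#\{\,k\mid\ell_k^r>(p+1)\epsilon\,\}\le\dim V
  \le\#\{\,k\mid\ell_k^r>p\epsilon\,\}\;.
\end{equation}

\begin{lem}\label{l:short}
$P_s(z)\le Ce^{s(p+3)\epsilon}\|z\|_s$ for all $z\in Z$.
\end{lem}

\begin{proof}
Write $z=\sum_iz_i$ with $z_i\in Z_i$. The projection to $Z_i$ given
by~\eqref{e:decomp} vanishes on $A_{i+1}$. So, by
Lemma~\ref{l:primitives}-(iii) and~\eqref{e:weights},
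\[
  \|z_i\|\le C\dist(z,A_{i+1})\le C|z|_{i+3}\le Ce^{st_{i+3}}\|z\|_s\;.
\]
By Lemma~\ref{l:primitives}-(ii), $z_i=\bd v_i$ with $v_i\in F_{i-p}$ and
$\|v_i\|_s\le Ce^{-st_{i-p}}\|z_i\|$. Take the primitive $\sum_iv_i$.
\end{proof}

\begin{lem}\label{l:long}
$\|z\|_s\le Ce^{-s(p-2)\epsilon}P_s(z)$ for all $z\in V$.
\end{lem}

\begin{proof}
Let $z=\sum_iz_i=\bd v$ with $z_i\in V_i$. We show that
$\|z_i\|\le C|v|_{i-p+2}$ by increasing induction on $i$. Consider
\[
  S_i=\bigoplus_{j>i}V_j+(A_{i-p+1}\cap B_{i-p})\;.
\]
This space contains $B_{i-p+1}$, and it is closed by
Lemma~\ref{l:primitives}-(ii). Its intersection with $A_i$ lies in
$A_{i+1}+(A_i\cap B_{i-p})$, so $S_i\cap V_i=0$. Since $\dim V_i<\infty$, we get
$\|z_i\|\le C\dist(z_i,S_i)$.

Let $\chi=\chi_{i-p+1}$. Since $p\ge2$, we have $\chi z_j=0$ for $j\ge i$. Hence
\[
  z_i+\sum_{j>i}z_j-\bd((1-\chi)v)=d\chi\wedge v-(1-\chi)\sum_{j<i}z_j\;.
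\]
The left hand side belongs to $z_i+S_i$. By the induction hypothesis, the right
hand side has norm $\le C|v|_{i-p+2}$. This completes the induction. Finally,
by~\eqref{e:weights},
\[
  \|z\|_s\le\sum_ie^{-st_i}\|z_i\|\le Ce^{-s(p-2)\epsilon}\|v\|_s\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bars}]
If $\ell_k^r=\infty$, then $k\le\beta^r$ and $\sigma_k^r(s)=0$. So assume
$\ell=\ell_k^r<\infty$, and write $\xi(s)=-\frac1{2s}\log\sigma_k^r(s)$.

Take the least $p\ge2$ with $p\epsilon\ge\ell$. Then $\dim V<k$
by~\eqref{e:count}. Lemma~\ref{l:short} and (M2) give
$\limsup_s\xi(s)\le(p+3)\epsilon\le\ell+5\epsilon$.

If $\ell>0$ and $\epsilon$ is small, take instead $p\ge2$ with
$(p+1)\epsilon<\ell\le(p+2)\epsilon$. Then $\dim V\ge k$. Lemma~\ref{l:long} and
(M1) give $\liminf_s\xi(s)\ge(p-2)\epsilon\ge\ell-4\epsilon$.

If $\ell=0$, take a small ball $B\subset M$ on which the oscillation of $f$ is
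$\le\epsilon$. Fix a subspace of dimension $k$ in $d\Omega_0^{r-1}(B)$. For $z$
in this subspace and any primitive $v$,
\[
  \|z\|^2=\langle v,\delta z\rangle\le C\|v\|_{L^2(B)}\|z\|\;.
\]
So $\|z\|_s\le Ce^{s\epsilon}P_s(z)$, and (M1) gives
$\liminf_s\xi(s)\ge-\epsilon$.

The result follows by letting $\epsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{t:Morse}}\label{s:Morse}

Let $q^r\in\N\cup\{\infty\}$ be the number of finite bars of degree $r$. We have
$q^{n+1}=0$. Also $q^0=0$, because the maps of $\UU^0$ are injective.

\begin{lem}\label{l:nu}
$\nu^r=\beta^r+q^r+q^{r+1}$. Moreover $\MM_c\ne0$ if $c$ is an endpoint of a
bar.
\end{lem}

\begin{proof}
Let $\mathbb V_c=H(X,\{f<c\})$. Since $X$ is compact,
$\UU_c=\varinjlim_{t\downarrow c}\mathbb V_t$. The exact sequences of the
triples $(X,\{f<t\},\{f<c\})$ give, in the limit, an exact sequence
\[
  \UU^r_c\to\mathbb V^r_c\to\MM_c^r\to\UU_c^{r+1}\to\mathbb V_c^{r+1}\;.
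\]

The systems $(\UU_t)_{t<c}$ and $(\mathbb V_t)_{t<c}$ are interleaved, and their
maps have finite rank. So they satisfy the Mittag-Leffler condition, and
$\mathbb V_c=\varprojlim_{t\uparrow c}\UU_t$ by \cite[Proposition~2.7.1]{KS}. For
each $t<c$, only finitely many bars satisfy $a\le t<c\le b$. Hence
$\UU_c\to\mathbb V_c$ is the natural map
\[
  \bigoplus_{a\le c<b}\C\longrightarrow\prod_{a<c\le b}\C\;,
\]
where the indices are the bars.

The dimension of its kernel is the number of bars with $a=c$. The dimension of
its cokernel is at least the number of bars with $b=c$, with equality if there
are finitely many bars of that degree. Now sum over $c$. If there are infinitely
many bars of degree $r$, then both sides of the asserted identity are infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Morse}]
By Theorem~\ref{t:bars}, the exponentially small eigenvalues in degree $r$
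correspond to the bars of degree $r$ and the finite bars of degree $r+1$. So (i)
follows from Lemma~\ref{l:nu}. So does (ii), because
\[
  \sum_{r=0}^k(-1)^{k-r}(\nu^r-\beta^r)=q^{k+1}\;.
\]

For (iii), let $\mathcal K_c$ be the restriction to $f^{-1}(c)$ of
$R\Gamma_{\{f\ge c\}}\LL$, the complex of local cohomology with supports in
$\{f\ge c\}$. Its stalk cohomology at $x$ is $\MM_x$. The sets
$\{c\le f<c+\epsilon\}$ form a base of neighborhoods of the compact set
$f^{-1}(c)$ in $\{f\ge c\}$. Therefore
\begin{equation}\label{e:micro}
  \MM_c=\mathbb H(f^{-1}(c);\mathcal K_c)\;.
\end{equation}
If only finitely many stalks are non-zero, this gives
$\MM_c=\bigoplus_{f(x)=c}\MM_x$. By Lemma~\ref{l:nu}, the endpoints of the bars
then form a finite set. So the lengths of the bars are bounded away from zero,
and there are finitely many bars.
\end{proof}

\begin{rem}\label{r:Bott}
Formula~\eqref{e:micro} also covers Morse-Bott functions, with no flatness
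assumption. Suppose that the points of $f^{-1}(c)$ with $\MM_x\ne0$ lie in a
closed manifold $S\subset f^{-1}(c)$. Suppose also that, around each point of
$S$, the function has the form of Theorem~\ref{t:local}-(ii), with additional
Euclidean coordinates that parametrize $S$ and do not occur in $f$. The proof of
that theorem shows that the cohomology sheaves of $\mathcal K_c$ are local
systems $\mathcal V^j$ on $S$, whose ranks are given by the same formula. There
is a spectral sequence $H^i(S;\mathcal V^j)\Rightarrow\MM_c^{i+j}$. So
Theorem~\ref{t:Morse}-(ii) remains true with
$\sum_{i+j=r}\dim H^i(S;\mathcal V^j)$ in place of $\dim\MM_c^r$.
\end{rem}

\begin{rem}\label{r:ibc}
The proofs of Theorems~\ref{t:Morse} and~\ref{t:bars} use only three properties
of $\bd$:
\begin{itemize}
\item its domain is preserved by an algebra of multipliers, continuous on $X$,
that contains cut-off functions and partitions of unity;
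\item it is discrete; and
\item every point has arbitrarily small neighborhoods with $\dim H_c<\infty$.
\end{itemize}
So both theorems hold for every i.b.c.\ with these properties. For those defined
by mezzoperversities, discreteness and constructibility are proved in
\cite{ALMP2,ABLMP}. We have proved Theorems~\ref{t:Weyl} and~\ref{t:local} only
for $d_{\min}$ and $d_{\max}$.
\end{rem}

\section{Two examples}\label{s:examples}

\begin{ex}[The logarithm is necessary]\label{ex:log}
Fix a smooth metric on the unit disk that is Euclidean near the boundary and
contains an isometric copy of the band $|z|<3/4$ of the unit sphere. Start with
the flat cylinder $M=\mathbb S^1\times(0,1)$. For each $j\ge1$, choose $3^j$
disjoint disks of radius $3^{-j-2}$ in the strip $3^{-j-1}<\rho<3^{-j}$. Put on
each of them the fixed metric, with lengths multiplied by $3^{-j-2}$. The
resulting metric is regular.

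Consider the normalized spherical harmonics $Y_l^m$ with $0.9\,l\le m\le l$. For
large $l$, we have $m^2/(1-z^2)-l(l+1)\ge l^2/100$ on $|z|\ge0.45$. By the usual
Agmon estimate, their $H^1$ norms on $|z|\ge1/2$ are $O(l^{-\infty})$. Multiply
them by a cut-off function of $z$, equal to $1$ on $|z|\le1/2$ and supported in
the band.

Given a large integer $J$, transplant these functions to all disks with
$j\le J/2$, taking $2l+1=3^{J-j}$. With $\Lambda_J=3^{J+2}/2$, the rescaled
eigenvalue is
\[
  9^{j+2}\,l(l+1)=\Lambda_J^2-9^{j+2}/4=\Lambda_J^2+O(\Lambda_J)\;.
\]
We obtain at least $cJ3^J$ functions $u$, for some $c>0$, with
$\|(\D-\Lambda_J^2)u\|\le C\Lambda_J\|u\|$. They are mutually orthogonal, and so
are their images by $\D-\Lambda_J^2$. Hence, for some $c'>0$,
\[
  \fN^0(\Lambda_J+C)-\fN^0(\Lambda_J-C)\ge c'\Lambda_J\log\Lambda_J\;.
\]
The main term of Weyl's law changes only by $O(\Lambda_J)$ on this interval. So
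the remainder is not $o(\Lambda\log\Lambda)$.
\end{ex}

\begin{ex}[Critical points where $|df|$ does not tend to zero]\label{ex:torus}
Let the torus $X$ be a double cover of the round sphere, branched over four
points different from the poles. Let $M$ be the complement of the four
ramification points, with the pulled-back metric. This metric is adapted in the
sense of \cite{AC}, with cone angles $4\pi$.

Let $f$ be the pull-back of the height function. Then $f$, $df$ and the Hessian
of $f$ are bounded, and $|df|$ is bounded away from zero near the ramification
points. So $f$ is a rel-Morse function in the sense of \cite{AC,ACF}. Its only
rel-critical points are two minima and two maxima. Theorem~1.2 of either paper
would give $\beta^1=0$ and Euler characteristic $4$.

However, at the cone points, only the degree $0$ is allowed, for either i.b.c.
By Proposition~\ref{p:orthant}, $\LL$ is a resolution of $\C_X$. Thus
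$(\beta^0,\beta^1,\beta^2)=(1,2,1)$, a contradiction. Theorem~\ref{t:Morse}
gives the correct count. Near each ramification point $x$, the set $\{f<f(x)\}$
has two components, so $\nu_x^1=1$. Hence $(\nu^0,\nu^1,\nu^2)=(2,4,2)$.

The step of \cite{AC} that fails here is the equality $\DD(\D_s)=\DD(\D)$. A
non-zero holomorphic $1$-form $\omega$ on $X$ lies in $\ker\D$, and has size
$\rho^{-1/2}$ at the cone points. The gradient of $\iota_{\nabla f}\omega$ has
size $\rho^{-3/2}$, which is not square integrable. So
$\bd_s^*\omega=s\,\iota_{\nabla f}\omega$ is not in $\DD(\bd_s)=\DD(\bd)$.
\end{ex}

\end{document}
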